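\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\newtheorem{construction}[equation]{Construction}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Perm}{\mathsf{Perm}}
\newcommand{\PGM}{\mathsf{PGM}}
\newcommand{\SMB}{\mathsf{SMBicat}}
\newcommand{\Ga}{\Gamma\text{-}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
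\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\ob}{ob}

\title[Quillen equivalences for $K$-theory]{Quillen equivalences for the
$K$-theory of bicategories and $n$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that symmetric monoidal bicategories, permutative Gray-monoids, and
permutative strict $n$-categories for $1\le n\le\omega$ form left proper
combinatorial model categories, each Quillen equivalent to connective spectra.
In every strict dimension, the $K$-theory functor is itself a right Quillen
equivalence. This lifts the equivalences of homotopy theories of Gurski,
Johnson and Osorno to Quillen equivalences. We also prove the corresponding
statements before group completion.
\end{abstract}

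\maketitle
\tableofcontents

\section{Introduction}

Segal \cite{Seg74} associates to each symmetric monoidal category a
$\Gamma$-space, and hence a connective spectrum, its $K$-theory. Thomason
\cite{Tho95} showed that this construction becomes an equivalence of categories
once the stable equivalences are inverted. Mandell \cite{Man10} found a second
proof, which also gives a version without group completion.

The symmetric monoidal structures on bimodules, cobordisms and 2-vector spaces
live on bicategories. The $K$-theory of such structures was constructed by
Osorno \cite{Oso12} and by Gurski and Osorno \cite{GO13}. The main theorem of
Gurski, Johnson and Osorno \cite[Theorem 1.1]{GJO17} consists of equivalences
of homotopy theories
\begin{equation}\label{eq:GJO}
(\Ga2\Cat,\cS)\simeq(\Perm_2,\cS)\simeq(\PGM,\cS)
\end{equation}
between $\Gamma$-2-categories, permutative 2-categories and permutative
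Gray-monoids, each with its class $\cS$ of stable equivalences. These are
equivalences of relative categories. They do not say which strict colimits
compute homotopy colimits of spectra, or when a map of spectra comes from a
single strict functor. Model structures answer questions of this kind, and we
construct them here.

Write $\SMB$ for the category of all symmetric monoidal bicategories and
$\Perm_n$ for that of permutative strict $n$-categories. As in \cite{GJO17},
the morphisms are the strict functors. Our main result is the following.

\begin{thm}\label{thm:main}
Let $1\le m\le n\le\omega$. The categories $\SMB$, $\PGM$, $\Perm_n$ and
$\Ga n\Cat$ have left proper combinatorial model structures whose weak
equivalences are the stable equivalences, and for which all of the functors
\begin{gather*}
\Ga\sSet\xleftarrow{\ \Ex^2N\ }\Ga n\Cat\xleftarrow{\ K\ }\Perm_n
\hookleftarrow\Perm_m,\\
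\Perm_2\hookrightarrow\PGM\hookrightarrow\SMB
\end{gather*}
are right Quillen equivalences. A map $f$ in $\Perm_n$ is a fibration if and
only if $Kf$ is a fibration.
\end{thm}

Here $\Ga\sSet$ has Schwede's stable Q-model structure \cite{Sch99}, a standard
model for connective spectra. For $n=2$, the functor $K$ and the inclusion
$\Perm_2\hookrightarrow\PGM$ are the functors which induce \eqref{eq:GJO}. We
define stable equivalences by the usual homological criterion, so they do not
depend on a choice of $K$-theory machine. Remark~\ref{rmk:Ktilde} explains a
difficulty with the machine used for $\PGM$ in \cite{GJO17}. Our proof uses
neither that machine nor \eqref{eq:GJO}.

Theorem~\ref{thm:main} is obtained by localization from a comparison which
holds before group completion. There the fibrations can be described directly.

\begin{thm}\label{thm:unstable}
Each of $\SMB$, $\PGM$ and $\Perm_n$, for $1\le n\le\omega$, has a proper
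combinatorial model structure in which $f$ is a weak equivalence or a fibration
if and only if $\Ex^2Nf$ is a weak equivalence or a Kan fibration. These model
categories are Quillen equivalent to the model category of special
$\Gamma$-spaces.
\end{thm}

Without monoidal structure, the model structure created by $\Ex^2N$ is due to
Thomason \cite{Tho80} for categories and to Ara and Maltsiniotis \cite{AM14}
for 2-categories. It was recently obtained for all strict $n$-categories in
\cite{OAI26}. We use the prism formula of that preprint in
Section~\ref{sec:prisms}, with a proof, and our argument recovers its theorem
along the way. The usual theorems on algebras in monoidal model categories do
not apply in this setting. Indeed, Pavlov \cite{Pav22} shows that no model
structure on $\Cat$ with Thomason's weak equivalences is cartesian, and he
treats monoids and enriched categories by a direct argument. In dimension one,
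Fuentes-Keuthan \cite{FK19} models connective spectra by a model category of
certain based multicategories. Sharma \cite{Sha20} makes Segal's construction a
right Quillen equivalence when the weak equivalences of permutative categories
are the equivalences of categories.

The main difficulty is to control pushouts, which create new sums as well as
new composites. We do not describe these pushouts by generators and relations.
We show instead that they commute with pullback along certain discrete
fibrations. This gives a simplicial resolution of each cell attachment, whose
terms contract onto extensions by finitely many free objects. Coherence is
needed only to understand the extension by one free object.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation and states the results that we quote.
Section~\ref{sec:tools} constructs path objects and studies pullback along
discrete fibrations. Section~\ref{sec:free} computes the effect of adjoining an
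object. In Section~\ref{sec:thomason} we combine these to prove a gluing
theorem and to construct the model structures of Theorem~\ref{thm:unstable}.
Section~\ref{sec:K} shows that $K$ creates a second model structure on
$\Perm_n$, with the same weak equivalences. In Section~\ref{sec:equiv} we apply
Mandell's theorem in dimension one and complete the proofs of both theorems.

\section{Preliminaries}\label{sec:prelim}

We collect three lemmas on model categories in Section~\ref{sec:model}, recall
nerves in Section~\ref{sec:nerves}, and introduce our categories of symmetric
monoidal structures in Section~\ref{sec:sm}.

\subsection{Model categories}\label{sec:model}

A functor $U$ \emph{creates} a model structure if it preserves and reflects
both fibrations and weak equivalences.

\begin{defn}
Let $\cW$ be a class of maps with the 2-out-of-3 property. A map $X\to Y$ is
\emph{flat} if, for all $X\to C\xrightarrow{f}C'$ with $f\in\cW$, the induced
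map $C\amalg_XY\to C'\amalg_XY$ is in $\cW$.
\end{defn}

Flat maps are closed under composition and cobase change. A map all of whose
cobase changes lie in $\cW$ is flat.

\begin{lem}\label{lem:fib}
Let $U$ be a right Quillen functor between combinatorial model categories. If
$U$ preserves weak equivalences and reflects trivial fibrations, then it
reflects fibrations.
\end{lem}
\begin{proof}
Let $\Phi$ be the left adjoint, and let $J$ generate the trivial cofibrations
in the target of $U$. Factor a trivial cofibration $j$ in the source as $pi$,
where $i$ is a relative $\Phi J$-cell complex and $Up$ is a fibration. Then $p$
is a weak equivalence, so $Up$ and hence $p$ are trivial fibrations. Thus $j$
is a retract of $i$, and it lifts against every $f$ for which $Uf$ is a
fibration.
\end{proof}

\begin{lem}\label{lem:create}
Let $\cN$ be a combinatorial model category with generating sets $I$ and $J$,
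whose weak equivalences are closed under filtered colimits. Let $\cM$ be
locally presentable, and let $U\colon\cM\to\cN$ preserve filtered colimits and
have a left adjoint $\Phi$. Let $\cW$ be the class of maps which $U$ sends to
weak equivalences. If the maps in $\Phi I$ are flat and $\Phi J\subset\cW$,
then $U$ creates a left proper combinatorial model structure with generating
sets $\Phi I$ and $\Phi J$. It is right proper if $\cN$ is.
\end{lem}
\begin{proof}
The class $\cW$ is perfect in the sense of \cite[\S A.2.6]{Lur09}, and it
contains the maps with the right lifting property against $\Phi I$. Together
with flatness, these are the hypotheses of \cite[Proposition A.2.6.13]{Lur09}.
That result gives a left proper combinatorial model structure with weak
equivalences $\cW$ and generating cofibrations $\Phi I$. Since
$\Phi J\subset\cW$, the functor $U$ is right Quillen, and Lemma~\ref{lem:fib}
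applies. The last claim holds because $U$ preserves pullbacks.
\end{proof}

By a \emph{localization} we mean a left Bousfield localization at a set of
maps. Localizations of left proper combinatorial model categories exist, and
are again left proper and combinatorial \cite[Theorem 4.7]{Bar10}. The
following is standard; see \cite[\S\S3.1, 3.3]{Hir03}, especially
Theorem~3.3.20 there.

\begin{lem}\label{lem:loc}
Let $U\colon\cM\to\cN$ be a right Quillen functor between left proper
combinatorial model categories.
\begin{enumerate}
\item If $U$ sends fibrant objects to local objects for some localization of
$\cN$, then $U$ is right Quillen for that localization.
\item Suppose that $U$ is a Quillen equivalence and preserves weak
equivalences. Then the localizations of $\cM$ and $\cN$ correspond under the
derived functors. For corresponding localizations, $U$ is again a right Quillen
equivalence. It preserves and reflects local equivalences, and also locality of
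fibrant objects.
\end{enumerate}
\end{lem}

\subsection{Nerves}\label{sec:nerves}

For $1\le n\le\omega$, let $n\Cat\subset\omega\Cat$ be the category of small
strict $n$-categories and strict functors. For a poset $B$, let $\Ch(B)$ be the
normalized chain complex of its nerve, with the strictly increasing tuples as
basis. An augmentation-preserving chain map is \emph{positive} if it sends each
basis element to a possibly empty sum of basis elements. We use the following
facts.
\begin{itemize}
\item Steiner's functor $\nu$ takes based complexes and positive maps to
$\omega\Cat$, and $\cO_m=\nu\Ch([m])$ is Street's $m$th oriental. It is freely
generated by one cell for each basis element $(i_0,\dots,i_p)$, with 0-source
$i_0$ and 0-target $i_p$ \cite{Ste04,Ste07}.
\item The Gray tensor product $\otimes$ on $\omega\Cat$ is biclosed, its unit
is $\cO_0$, and naturally
$\cO_p\otimes\cO_q\cong\nu(\Ch([p])\otimes\Ch([q]))$. The right adjoint of
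$-\otimes\cO_1$ preserves $n$-categories \cite[A.15, A.16, A.29]{AM20}.
\end{itemize}

The nerve of an $\omega$-category $Z$ has $N_mZ=\omega\Cat(\cO_m,Z)$. We write
$c_n$ for the left adjoint of $N\colon n\Cat\to\sSet$. For a bicategory $Z$, we
let $N_mZ$ be the set of normal oplax functors $[m]\to Z$. The two definitions
agree on 2-categories, and give the usual nerve on categories. Pseudofunctors
of bicategories induce maps of classifying spaces, and lax or oplax
transformations induce homotopies \cite[\S\S6, 7]{CCG10}. A \emph{weak
equivalence} is a map whose nerve is a weak equivalence. Homotopies of nerves
are understood after geometric realization.

\subsection{Symmetric monoidal structures}\label{sec:sm}

\begin{defn}
A \emph{permutative $n$-category} is an algebra in $(n\Cat,\times)$ over the
categorical Barratt--Eccles operad $\{E\Sigma_k\}$. Equivalently, it is a
monoid $(C,\oplus,e)$ with a strictly natural symmetry $\beta$ satisfying the
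axioms of a permutative category.
\end{defn}

For symmetric monoidal bicategories we follow \cite[\S3.1]{GJO17} and
\cite{GO13,SP11}. We need only the shape of the definition. The data begin with
a pseudofunctor $\oplus\colon Z\times Z\to Z$ and an object $e$. A \emph{word}
is an expression in $\oplus$ and $e$ in which each variable occurs exactly
once; it defines a pseudofunctor $Z^k\to Z$. The \emph{constraint
transformations} are pseudonatural transformations between words. The
\emph{constraint modifications} are invertible modifications between
transformations built from these by identities, composition, $\oplus$ and
substitution. All the axioms are equations between 2-cells.

By \cite[\S3.3]{GJO17}, $\PGM$ is the full subcategory of $\SMB$ on the
quasi-strict objects. These are defined by requiring certain constraints to be
identities. In particular $Z$ is a 2-category, $\oplus$ is cubical and strictly
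associative and unital, and the constraint modifications and the 1-cells
$\beta_{e,x}$ are identities. So are the naturality cells $\beta_{f,1}$,
$\beta_{1,g}$ and the interchange cells $\Sigma_{\beta,g}$, $\Sigma_{f,\beta}$.

\begin{notn}\label{notn:M}
From now on, $\cM$ denotes one of $\Perm_n$, $\PGM$, $\SMB$ or $n\Cat$. In the
first three cases we call $\cM$ \emph{monoidal} and put $\cM_1=\Perm_1$. In the
last case we put $\cM_1=\Cat$.

Each $\cM$ is the category of models of a finite limit theory, so it is locally
finitely presentable. The nerve $N\colon\cM\to\sSet$ and the inclusion
$\cM_1\subset\cM$ preserve limits and filtered colimits. We write $F$ and
$\tau$ for their left adjoints. Given a full subposet $A\subset B$, an object
$C\in\cM$ and a map $NA\to NC$, we put
\[
C[B,A]=C\amalg_{FNA}FNB.
\]
For a set $S$ we abbreviate $C[S,\emptyset]$ to $C[S]$. This is obtained from
$C$ by freely adjoining the elements of $S$ as objects.
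\end{notn}

Let $\bP(B)=\coprod_kE\Sigma_k\times_{\Sigma_k}B^k$ be the free permutative
category on a category $B$, and put $\bP=\bP(*)$.

\begin{thm}[{\cite[\S1.3]{GO13}}]\label{thm:coherence}
The canonical strict functor from the free symmetric monoidal bicategory on one
object to $\bP$ is a biequivalence.
\end{thm}

If $\cM$ is monoidal and $C\in\cM$, then $\oplus$ makes $H_*(NC;\bZ)$ a graded
commutative ring which contains the monoid $\pi_0NC$.

\begin{defn}\label{defn:stable}
A map $C\to D$ in a monoidal $\cM$ is a \emph{stable equivalence} if it induces
an isomorphism
\[
H_*(NC;\bZ)[(\pi_0NC)^{-1}]\longrightarrow H_*(ND;\bZ)[(\pi_0ND)^{-1}].
\]
\end{defn}

By the group completion theorem \cite{Seg74,MS76}, a map of special
$\Gamma$-spaces induces an equivalence of spectra if and only if its map of
underlying $H$-spaces satisfies this condition; compare \cite[\S3]{Man10}. Thus
the stable equivalences are the $K$-theory equivalences for any machine which
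produces a special $\Gamma$-space with underlying $H$-space $|NC|$, such as
that of \cite[\S2.1]{GO13}.

\begin{rmk}\label{rmk:Ktilde}
In \cite[\S6.1]{GJO17}, stable equivalences in $\PGM$ are defined through a
$\Gamma$-2-category $\widetilde KC$ which is stated to be special. The intended
class is therefore that of Definition~\ref{defn:stable}. As printed, however,
$\widetilde KC$ need not be special.

Let $C$ have one object, and let its 1-cells form the group $\bZ/2$. Let each
1-cell have automorphism group $\bZ/2$, with no other 2-cells, and put
$\beta=\id$ and $\Sigma_{f,g}=fg$. An object of $\widetilde KC(4_+)$ is a
normalized symmetric cocycle $c_{s,t}\in\bZ/2$ on pairs of disjoint subsets of
$\{1,2,3,4\}$. A 1-cell $c\to c'$ consists of elements $f_s$ and $\gamma_{s,t}$
which satisfy, among other conditions,
\[
f_s+f_t+f_{s\cup t}=c_{s,t}+c'_{s,t},\qquad
\gamma_{t,u}+\gamma_{s\cup t,u}+\gamma_{s,t\cup u}+\gamma_{s,t}
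=f_sc_{t,u}+c'_{s,t}f_u.
\]
Taking the coboundary of the second equation and using the first gives
$c_{1,2}c_{3,4}=c'_{1,2}c'_{3,4}$. Hence the cocycles $0$ and $|s||t|$ lie in
different components, whereas $C^4$ is connected. We make no use of
$\widetilde K$.
\end{rmk}

\section{Paths and discrete fibrations}\label{sec:tools}

This section provides two ways of studying $C[B,A]$. In
Sections~\ref{sec:paths} and~\ref{sec:prisms} we show that certain deformations
of $B$ onto $A$ extend to the pushout. In Section~\ref{sec:coverings} we show
that discrete fibrations over $B\setminus A$ extend to it.

\subsection{Path objects}\label{sec:paths}

\begin{defn}
On $\omega\Cat$, let $\Path$ be the right adjoint of $-\otimes\cO_1$. For a
bicategory $Z$, let $\Path Z$ be the following bicategory. Its objects are the
1-cells $f\colon x_0\to x_1$ of $Z$. A 1-cell $f\to f'$ is a triple
\[
(a_0\colon x_0\to x_0',\quad a_1\colon x_1\to x_1',\quad
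\phi\colon a_1f\Rightarrow f'a_0).
\]
A 2-cell is a pair of 2-cells compatible with the third components, and
composition is by pasting.

In both cases there are strict functors $\ev_0,\ev_1\colon\Path Z\to Z$ with a
common strict section $\iota$, the constant path functor. In both cases $\Path$
preserves products.
\end{defn}

\begin{prop}\label{prop:path}
For $Z\in\cM$, there is a structure of an object of $\cM$ on $\Path Z$ for
which $\ev_0$, $\ev_1$ and $\iota$ are maps in $\cM$. The maps $N\ev_0$ and
$N\ev_1$ are homotopic.
\end{prop}
\begin{proof}
For $n\Cat$ the first claim was quoted in Section~\ref{sec:nerves}. If $Z$ is a
permutative $n$-category, then $\Path Z$ is an algebra over the operad
$\{\Path E\Sigma_k\}$, and we restrict along the map of operads $\iota$. For
the homotopy, note that the Alexander--Whitney diagonal is positive and
natural, so it gives a cosimplicial map
$\delta\colon\cO_m\to\cO_m\otimes\cO_m$. The homotopy
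$N\Path Z\times\Delta^1\to NZ$ sends a pair
$(\xi\colon\cO_m\otimes\cO_1\to Z,\ \psi\colon[m]\to[1])$ to
$\xi\circ(1\otimes\psi_*)\circ\delta$.

For a bicategory the homotopy comes from the lax transformation
$\ev_0\to\ev_1$ with components $f$ and $\phi$. It remains to lift the
symmetric monoidal structure along the locally faithful functor
$(\ev_0,\ev_1)$. Some care is needed to make $\iota$ strict, since $\oplus$
need not preserve identity 1-cells.

A \emph{marking} of a pseudofunctor $G\colon Y\to Z$ is a choice, for each
1-cell $f$, of a 1-cell $G'f$ and an isomorphism $G'f\cong Gf$. For identity
1-cells we require this to be the unit constraint $\id\cong G(\id)$. Markings
exist, and they compose and pair in the evident way. A marked pseudofunctor
lifts to $\widetilde G\colon\Path Y\to\Path Z$. The lift sends $f$ to $G'f$,
and sends $(a_0,a_1,\phi)$ to $Ga_0$ and $Ga_1$ together with
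\[
Ga_1\circ G'f\cong G(a_1f)\overset{G\phi}{\Longrightarrow}G(f'a_0)
\cong G'f'\circ Ga_0.
\]
Its constraints are pairs of constraints of $G$. A pseudonatural transformation
$\alpha\colon G\to H$ between marked pseudofunctors lifts to the transformation
with components
\[
\widetilde\alpha_f=(\alpha_{x_0},\ \alpha_{x_1},\
\alpha_{x_1}\circ G'f\cong H'f\circ\alpha_{x_0}),
\]
where the last entry is $\alpha_f$ conjugated by the markings. Its naturality
cells are the pairs $(\alpha_{a_0},\alpha_{a_1})$. These are 2-cells of
$\Path Z$ by the composition axiom for $\alpha$ and its naturality in $\phi$. A
modification $\Theta$ lifts to $(\Theta_{x_0},\Theta_{x_1})$, which is a 2-cell
by the modification axiom. The formulas commute with identities, composition,
pairing and whiskering. The unit axioms give $\widetilde G\iota=\iota G$ and
$\widetilde\alpha\iota=\iota\alpha$.

Choose a marking of $\oplus$, and give projections and constant pseudofunctors
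the trivial marking $G'=G$. All the symmetric monoidal data of $Z$ then lift to
$\Path Z$, compatibly with $\ev_0$, $\ev_1$ and $\iota$. The axioms hold by
local faithfulness.

If $Z$ is quasi-strict, use the trivial marking of $\oplus$. Identity
transformations lift to identity transformations, and a 2-cell of $\Path Z$
whose two components are identities is an identity. Hence $\Path Z$ is
quasi-strict.
\end{proof}

\subsection{Prisms}\label{sec:prisms}

For strict $n$-categories without monoidal structure, the chain map and the
two-step contraction used in this subsection appear in \cite{OAI26}.

\begin{defn}
Let $B$ be a poset. A pair of monotone maps $f_0\le f_1\colon B\to B$ is
\emph{admissible} if, whenever $x\le y$, we have $f_0x=f_1x$ or $f_1x=f_1y$.
\end{defn}

\begin{lem}\label{lem:prism}
Let $f_0\le f_1$ be admissible, let $Z$ be an $\omega$-category or a
bicategory, and let $g\colon NB\to NZ$ be a map. There is a map
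$H\colon NB\to N\Path Z$ with $\ev_iH=gf_i$ for $i=0,1$. On the nerve of the
subposet where $f_0=f_1$, it agrees with $\iota gf_0$.
\end{lem}
\begin{proof}
Let $Z$ be an $\omega$-category. Define
$h\colon\Ch(B)\otimes\Ch([1])\to\Ch(B)$ to be $f_i$ on $\Ch(B)\otimes(i)$, and
put
\[
h\bigl((x_0,\dots,x_p)\otimes(0,1)\bigr)=(f_0x_0,\dots,f_0x_p,f_1x_p),
\]
where a tuple with a repetition is zero. In the usual prism operator
\[
\sum_{i=0}^p(-1)^i(f_0x_0,\dots,f_0x_i,f_1x_i,\dots,f_1x_p),
\]
the terms with $i<p$ vanish by admissibility. Our formula is thus $(-1)^p$
times the prism operator. It follows that $h$ is a chain map, and it is
positive.

For a simplex $\sigma\colon[p]\to B$, admissibility implies that
$B_\sigma=f_0\sigma[p]\cup f_1\sigma[p]$ is totally ordered. So $g$ restricts
to a simplex $\nu\Ch(B_\sigma)\to Z$ of $NZ$. Let $H(\sigma)$ be the composite
\[
\cO_p\otimes\cO_1\xrightarrow{\ \nu(h\circ(\sigma\otimes1))\ }
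\nu\Ch(B_\sigma)\longrightarrow Z.
\]
This is compatible with simplicial operators, because the same $h$ is used for
every $\sigma$. The stated properties follow from the formula for $h$.

Now let $Z$ be a bicategory, so that $g$ is a normal oplax functor. Write $x_i$
for $f_ix$, and put $H(x)=g(x_0,x_1)$. For $x\le y$ we have constraints
\[
g(x_1,y_1)\,g(x_0,x_1)\Longleftarrow g(x_0,y_1)\Longrightarrow
g(y_0,y_1)\,g(x_0,y_0).
\]
The left one is invertible, by admissibility and normality. Let $\phi_{xy}$ be
the composite from left to right, and put
$H(x,y)=(g(x_0,y_0),g(x_1,y_1),\phi_{xy})$.

For $x\le y\le z$, we claim that the constraints of $gf_0$ and $gf_1$ form a
2-cell $H(x,z)\Rightarrow H(y,z)H(x,y)$. Precompose the two sides of the
required equation with the invertible constraint of $g$ at $(x_0,x_1,z_1)$. By
the coassociativity of $g$, both become the iterated constraint
\[
g(x_0,z_1)\Longrightarrow g(z_0,z_1)\,g(y_0,z_0)\,g(x_0,y_0).
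\]
This proves the claim. The assignment $H$ preserves identities, and it
satisfies the axioms of an oplax functor because $(\ev_0,\ev_1)$ is locally
faithful. Where $f_0=f_1$ the cell $\phi_{xy}$ is composed of unitors, so
$H=\iota gf_0$ there.
\end{proof}

\begin{cor}\label{cor:contract}
Let $A\subset B$ be a full subposet with a monotone retraction $r$. Let
$t\colon B\to B$ be monotone and equal to the identity on $A$, and suppose that
$\id\le t$ and $r\le t$ are admissible pairs. Then $C\to C[B,A]$ is a weak
equivalence for every $C\in\cM$ and every map $NA\to NC$.
\end{cor}
\begin{proof}
Put $Z=C[B,A]$. The map $r$ induces a retraction $Z\to C$, and each of $\id$,
$t$, $r$ induces an endomorphism of $Z$ under $C$. Apply Lemma~\ref{lem:prism}
to either pair and to the canonical map $NB\to NZ$. The resulting $H$ agrees on
$NA$ with $C\to Z\xrightarrow{\iota}\Path Z$, so the two define a map
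$Z\to\Path Z$ in $\cM$. By Proposition~\ref{prop:path}, the three endomorphisms
have homotopic nerves. In particular $NZ\to NC\to NZ$ is homotopic to the
identity.
\end{proof}

\subsection{Pullback along discrete fibrations}\label{sec:coverings}

Let $\pi\colon Q'\to Q$ be a discrete fibration of categories. Write $D(q)$ for
its fibers, so that $\phi\colon q\to q'$ induces
$\phi^*\colon D(q')\to D(q)$. When $\cM$ is monoidal, we assume that $\pi$ is
\emph{multiplicative}. This means that $\pi$ is a strict functor of permutative
categories, that $D(e)$ is a point, and that each
$\oplus\colon D(q)\times D(q')\to D(q\oplus q')$ is a bijection. We write
$\pi^*$ for pullback along $\pi$ or along $N\pi$.

\begin{prop}\label{prop:pullback}
The functor $\pi^*\colon\cM/Q\to\cM$ preserves colimits. For every simplicial
set $X$ over $NQ$, the canonical map $F\pi^*X\to\pi^*FX$ is an isomorphism.
\end{prop}
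\begin{proof}
We construct a right adjoint $Z\mapsto Z^\pi$. An object of $Z^\pi$ is an
object $q$ of $Q$ together with a family $(z_d)_{d\in D(q)}$ of objects of $Z$.
The hom objects are
\[
Z^\pi\bigl((q,z),(q',z')\bigr)=\coprod_{\phi\colon q\to q'}\
\prod_{d'\in D(q')}Z(z_{\phi^*d'},z'_{d'}).
\]
Cells are composed one index at a time. In the monoidal case, the sum is
defined on cells of all dimensions by
$(f\oplus f')_{d\oplus d'}=f_d\oplus f'_{d'}$, and the unit is the family $(e)$
over $e$. Each constraint is the family of the corresponding constraints of
$Z$, lying over the corresponding constraint of $Q$. Every axiom and every
strictness condition holds one index at a time, so $Z^\pi$ is an object of
$\cM/Q$.

Let $Y\in\cM/Q$. A cell of $\pi^*Y$ is a pair $(y,d)$, where $y$ is a cell of
$Y$ and $d$ lies over the image in $Q$ of the 0-target of $y$. A map of
globular sets $\pi^*Y\to Z$ is therefore the same as a map of globular sets
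$Y\to Z^\pi$ over $Q$. By the definition of the operations of $Z^\pi$, one of
them preserves the operations exactly when the other does. This proves the
adjunction.

By adjunction, the second claim says that for each $Z$ the canonical function
\[
\sSet_{/NQ}(X,N(Z^\pi))\longrightarrow\sSet(\pi^*X,NZ)
\]
is a bijection. This no longer involves the monoidal structure. Both sides take
colimits in $X$ to limits, so we may assume that $X=\Delta^m$. By base change
we may then assume that $Q=[m]$.

Suppose that $Z$ is a bicategory. A normal oplax section of $Z^\pi\to[m]$
assigns data to each chain of length at most two in $[m]$ together with a lift
of its last vertex, that is, to each such chain in $Q'$. The axioms are indexed
by chains in the same way. So a section is exactly a normal oplax functor
$Q'\to Z$.

For $\omega$-categories we must show that $c_\omega NQ'\to\pi^*\cO_m$ is an
isomorphism. Both sides preserve colimits in the presheaf $D$. Indeed, the
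simplices of $NQ'$ form coproducts of values of $D$, and so do the cells and
the composable pairs of cells of $\pi^*\cO_m$. We may thus assume that $D$ is
representable, so that $Q'=[j]$ is an initial segment of $[m]$. A cell of
$\cO_m$ with 0-target at most $j$ is a composite of generators with 0-target at
most $j$. Hence the split monomorphism $\cO_j\to\cO_m$ has image $\pi^*\cO_m$,
as required.
\end{proof}

\begin{construction}\label{con:Q}
For a poset $V$, let $Q(V)$ be the category of finite lists $(v_1,\dots,v_k)$
of elements of $V$. A morphism $(v_i)\to(w_j)$ is an injection $\phi$ of index
sets such that $v_i\le w_{\phi(i)}$ for all $i$. Concatenation makes $Q(V)$ a
permutative category. If $\pi\colon V'\to V$ is a discrete fibration of posets
with fibers $D(v)$, then $Q(V')\to Q(V)$ is a multiplicative discrete
fibration. Its fiber over $(v_i)$ is $\prod_iD(v_i)$.

Let $A\subset B$ be a \emph{sieve}, that is, a downward closed subposet, and
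put $V=B\setminus A$. There is a functor $B\to Q(V)$ which sends $A$ to the
empty list and $v\in V$ to $(v)$. Together with the map $C\to Q(V)$ which is
constant at the empty list, it defines a map $C[B,A]\to Q(V)$ in $\cM$.
\end{construction}

\begin{cor}\label{cor:pullback}
In the situation of Construction~\ref{con:Q}, let $B'=A\cup V'$ be the poset in
which $A$ is a sieve and $a\le v'$ if and only if $a\le\pi(v')$. Then the
canonical map
\[
C[B',A]\longrightarrow C[B,A]\times_{Q(V)}Q(V')
\]
is an isomorphism.
\end{cor}
\begin{proof}
Pullback along $Q(V')\to Q(V)$ leaves $C$ and $NA$ unchanged, and takes $NB$ to
$NB'$. Apply Proposition~\ref{prop:pullback} to the pushout defining $C[B,A]$.
\end{proof}

\section{Adjoining an object}\label{sec:free}

Throughout this section $\cM$ is monoidal. For $C\in\cM$, let
$p\colon C[x]\to C$ be the retraction with $p(x)=e$. Let $d\colon C[x]\to\bP$
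send $C$ to the unit and $x$ to the generator. We prove the following, in the
strict cases in Section~\ref{sec:free-strict} and for $\SMB$ in
Section~\ref{sec:free-weak}.

\begin{prop}\label{prop:free}
For every $C\in\cM$, the map $(p,d)\colon C[x]\to C\times\bP$ is a weak
equivalence.
\end{prop}

\subsection{Permutative $n$-categories and Gray-monoids}\label{sec:free-strict}

\begin{proof}[Proof of Proposition~\ref{prop:free} for $\Perm_n$ and $\PGM$]
Let $M$ be the free product of the monoid $\ob C$ with the free monoid on $x$.
Each element has a unique expression $w=a_0xa_1\cdots xa_k$ with
$a_i\in\ob C$. Sending $w$ to $|w|=(a_0\oplus\dots\oplus a_k,k)$ is a
surjective homomorphism $M\to\ob(C\times\bP)$. Let $T\in\cM$ have objects $M$
and hom objects
\[
T(w,w')=(C\times\bP)(|w|,|w'|),
\]
with the structure induced from $C\times\bP$. The map $T\to C\times\bP$ has an
inverse up to strict natural isomorphism, so it is a weak equivalence. We show
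that $T=C[x]$.

Let $u\colon C\to Z$ be a map in $\cM$ and let $z$ be an object of $Z$. They
determine a homomorphism $\bar u\colon M\to\ob Z$. Let
$s_w\colon\bar u(w)\to u(a_0\oplus\dots\oplus a_k)\oplus z^{\oplus k}$ be the
shuffle which moves the copies of $z$ to the right. On a cell $(f,\sigma)$ of
$T(w,w')$, put
\[
\bar u(f,\sigma)=s_{w'}^{-1}\circ(uf\oplus\sigma_z)\circ s_w,
\]
where $\sigma_z$ permutes the copies of $z$. Permutation 1-cells compose as
permutations do, and they are strictly natural in each variable. They also
interchange strictly with every cell; in $\PGM$ this is the condition on
$\Sigma_{\beta,g}$ and $\Sigma_{f,\beta}$. Hence $\bar u$ preserves
composition, sum with an object on either side, and $\beta$. In $\PGM$, the
same conditions and the composition axioms for $\Sigma$ identify the
interchange cell of $\bar u(f,\sigma)$ and $\bar u(g,\sigma')$ with
$\Sigma_{uf,ug}$, summed with copies of $z$ and whiskered by permutations. This
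is the image of the interchange cell of $T$.

Thus $\bar u$ is a map in $\cM$ which extends $u$ and sends $x$ to $z$. It is
the only one, because the displayed formula also holds in $T$ itself.
\end{proof}

\subsection{Symmetric monoidal bicategories}\label{sec:free-weak}

Now let $\cM=\SMB$. Corollary~\ref{cor:pullback}, with $A$ empty and $B$ a
point, gives
\begin{equation}\label{eq:CS}
C[S]\cong C[x]\times_{\bP}\bP(S)
\end{equation}
for every set $S$. Taking $C$ initial and using Theorem~\ref{thm:coherence}, we
see that the free symmetric monoidal bicategory on $S$ is biequivalent to
$\bP(S)$. We need a small extension of this fact.

\begin{lem}\label{lem:W}
Let $W$ be the symmetric monoidal bicategory freely generated by objects
$a_1,\dots,a_m,u,x,z$ and a 1-cell $c\colon z\to u\oplus x$. Let $y$ be a word
in $a_1,\dots,a_m,u,x$. Between any two parallel 1-cells of $W$ with target $y$
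there is exactly one 2-cell, and it is invertible.
\end{lem}
\begin{proof}
Let $W_0$ be free on $a_1,\dots,a_m,u,x$. The inclusion $j\colon W_0\to W$ has
a retraction $r$ with $r(z)=u\oplus x$ and $r(c)=\id$. Define a strict functor
$\theta\colon W\to\Path W$ to be $\iota j$ on $W_0$, to send $z$ to the object
$c$, and to send $c$ to the 1-cell $(c,\id,1)\colon c\to\id_{u\oplus x}$. Then
$\ev_0\theta=\id$ and $\ev_1\theta=jr$.

The 1-cells of $\Path W$ with invertible third component are closed under all
the operations, so $\theta$ takes its values among them. Since
$\theta(y)=\id_y$, we obtain isomorphisms $f\cong jr(f)\circ\theta(w)$, natural
in $f\in W(w,y)$. Hence the identity functor of $W(w,y)$ factors, up to
isomorphism, through $W_0(rw,y)$. No generator is repeated in $y$, so the
latter category is empty or equivalent to a point. The same is therefore true
of $W(w,y)$.
\end{proof}

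Write $C[x]_k$ for the preimage of $k\in\bP$ under $d$. The bicategory $C[x]$
is the disjoint union of the $C[x]_k$, and $C[x]_0=C$ by \eqref{eq:CS} with $S$
empty. In the next proof we obtain a transformation as a strict section of a
pseudo-limit, a device familiar from \cite{BKP89}.

\begin{lem}\label{lem:degree-one}
The map $p\colon C[x]_1\to C$ is a weak equivalence.
\end{lem}
\begin{proof}
Put $Z=C[x]$. The pseudofunctor $-\oplus x\colon C\to Z_1$ is a section of $p$
up to the unit constraint. So it suffices to construct a pseudonatural
transformation from the identity of $Z_1$ to $h=p(-)\oplus x$.

Let $T_1$ be the following bicategory. Its objects are pairs
$(z,c\colon z\to hz)$ with $z\in Z_1$. Its 1-cells are pairs
$(f,\gamma\colon hf\circ c\cong c'\circ f)$, and its 2-cells are the 2-cells of
$Z_1$ compatible with the cells $\gamma$. Lifts along the projection
$T_1\to Z_1$ have the following description.
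\begin{itemize}
\item A lift of a pseudofunctor $G$ is a pseudonatural transformation
$c_G\colon G\to hG$.
\item A lift of a transformation $\alpha\colon G\to G'$ is an invertible
modification $\gamma_\alpha\colon h\alpha\circ c_G\cong c_{G'}\circ\alpha$.
\item A modification $\alpha\Rightarrow\alpha'$ lifts, uniquely, if and only if
it is compatible with $\gamma_\alpha$ and $\gamma_{\alpha'}$.
\end{itemize}
Put $T=C\amalg T_1\amalg\coprod_{k\ge2}Z_k$. The projection $q\colon T\to Z$ is
strict and locally faithful, and it is an isomorphism outside degree one. We
lift the symmetric monoidal structure of $Z$ along $q$.

Each variable occurs exactly once in a word. So there is something to do only
on the summands of $T^{m+1}$ of total degree one, and up to the order of the
factors these have the form $Y=C^m\times T_1$. The bicategory of pseudofunctors
$Y\to Z$, pseudonatural transformations and modifications is symmetric monoidal
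under the pointwise structure. It receives a strict functor from the bicategory
$W$ of Lemma~\ref{lem:W}. This functor sends $a_i$ and $z$ to the projections,
$u$ to $pz$, $x$ to the constant pseudofunctor, and $c$ to the tautological
transformation. Since $p$ is strict, we have
$h\,t(\mathbf a,z)=t(\mathbf a,u)\oplus x$ for every word $t$.

First lift $\oplus$ by the images of 1-cells
\[
a\oplus z\to(a\oplus u)\oplus x,\qquad z\oplus a\to(u\oplus a)\oplus x
\]
of $W$, obtained by following $1\oplus c$ and $c\oplus1$ with constraints. By
substitution, the induced lift of any word $t$ is the image of a 1-cell
$c_t\colon t(\mathbf a,z)\to t(\mathbf a,u)\oplus x$ of $W$. Next lift each
constraint transformation $\alpha\colon t\to t'$ by the image of the unique
2-cell
\[
(\alpha\oplus1_x)\circ c_t\cong c_{t'}\circ\alpha
\]
provided by Lemma~\ref{lem:W}.

Identities, composition, substitution and the lifted sum act on the second
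components of cells of $T_1$ by fixed expressions in the operations of $Z$.
These expressions can be formed in $W$. Consequently, for every transformation
$\alpha$ built from the constraint transformations, the components of the
induced $\gamma_\alpha$ are images of a 2-cell of $W$. The condition for a
constraint modification to lift is then the image of an equation between
parallel 2-cells of $W$ with 0-target $t'(\mathbf a,u)\oplus x$. It holds by
Lemma~\ref{lem:W}. Finally, the axioms hold in $T$ because $q$ is locally
faithful.

Thus $q$ and the inclusion $C\to T$ are maps in $\SMB$. Sending $x$ to the pair
consisting of $x$ and the unit constraint $x\to e\oplus x$ defines a strict
section of $q$. Its restriction to $Z_1$ is a lift of the identity, which is
the required transformation $\id\to h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free} for $\SMB$]
Let $Y_k\subset C[x_1,\dots,x_k]$ be the part which has degree one in each
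$x_i$. Setting the variables equal to $e$ one at a time gives maps
$Y_k\to Y_{k-1}\to\dots\to Y_0=C$. The map $Y_j\to Y_{j-1}$ is the restriction,
over a union of components, of the map of Lemma~\ref{lem:degree-one} for
$C[x_1,\dots,x_{j-1}]$. Hence $Y_k\to C$ is a weak equivalence.

By \eqref{eq:CS}, $Y_k\cong C[x]_k\times_{B\Sigma_k}E\Sigma_k$. The nerve of
$Y_k\to C\times E\Sigma_k$ is thus an equivariant weak equivalence of free
$\Sigma_k$-simplicial sets. Its quotient is the nerve of
$C[x]_k\to C\times B\Sigma_k$, which is therefore a weak equivalence.
\end{proof}

\section{Thomason model structures}\label{sec:thomason}

In this section $\cM$ is again any of the categories of
Notation~\ref{notn:M}. The gluing theorem of Section~\ref{sec:gluing} gives
both the model structures of Section~\ref{sec:existence} and the comparisons
between them.

\subsection{The gluing theorem}\label{sec:gluing}

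A sieve $A\subset B$ of finite posets is a \emph{Dwyer inclusion} if, for each
$b\in B$, the set $A_{\le b}=\{a\in A\mid a\le b\}$ is empty or has a greatest
element. This is a case of Thomason's Dwyer maps \cite{Tho80}.

The map $\Sd^2\partial\Delta^k\to\Sd^2\Delta^k$ is the nerve of a Dwyer
inclusion. Indeed, $B$ is the poset of nonempty chains of nonempty subsets of
$[k]$, and $A$ consists of the chains which omit $[k]$. If $A_{\le b}$ is
nonempty, its greatest element is $b\setminus\{[k]\}$.

\begin{thm}\label{thm:gluing}
Let $\cM'$ be either $\cM$ or $\cM_1$, and let $C\to C'$ be a weak equivalence
in $\cM$ with $C'\in\cM'$. For every Dwyer inclusion $A\subset B$ and every map
$NA\to NC$, the induced map
\[
C[B,A]\longrightarrow C'[B,A]
\]
is a weak equivalence, where the source is formed in $\cM$ and the target in
$\cM'$.
\end{thm}
\begin{proof}
The map $C[x]\to C'[x]$ is a weak equivalence. In the monoidal case this
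follows from Proposition~\ref{prop:free}, and in $n\Cat$ we have
$C[x]=C\amalg *$. By induction, $C[S]\to C'[S]$ is a weak equivalence for every
finite set $S$. We reduce the theorem to this case.

\emph{A resolution.} Put $V=B\setminus A$, and for $m\ge0$ let
\[
V_m=\{(v,\sigma)\mid\sigma=(\sigma_0\le\dots\le\sigma_m)\in N_mV,\ v\in V,\
v\le\sigma_0\}.
\]
Order $V_m$ as the disjoint union of the posets $V_{\le\sigma_0}$. The
projection $V_m\to V$ is a discrete fibration with fibers $N_m(V_{\ge v})$. Let
$B_m=A\cup V_m$, as in Corollary~\ref{cor:pullback}. Simplicial operators act
on $\sigma$, and this makes $[m]\mapsto C[B_m,A]$ a simplicial object augmented
over $C[B,A]$.

For a $q$-simplex $\xi$ of $NC[B,A]$, let $(v_i(\xi))_i$ be the image in $Q(V)$
of its last vertex. Corollary~\ref{cor:pullback} gives
\[
N_qC[B_m,A]\cong\coprod_{\xi\in N_qC[B,A]}\ \prod_iN_m(V_{\ge v_i(\xi)}),
\]
naturally in $[m]$. Each poset $V_{\ge v}$ has a least element, and the
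products are finite. So for fixed $q$, the augmentation to the set $N_qC[B,A]$
is a weak equivalence. It follows that
\begin{equation}\label{eq:resolution}
\operatorname{diag}\bigl([m]\mapsto NC[B_m,A]\bigr)\longrightarrow NC[B,A]
\end{equation}
is a weak equivalence.

\emph{Its terms.} Let $S_m\subset V_m$ be the finite set of pairs
$(\sigma_0,\sigma)$ for which $A_{\le\sigma_0}$ is empty. The subposet
$A\cup S_m$ of $B_m$ is the disjoint union of $A$ and a discrete poset. Hence
\[
C[B_m,A]=C[S_m][B_m,A\cup S_m].
\]
Define monotone maps $t,r\colon B_m\to B_m$ to be the identity on $A$, and put
\[
t(v,\sigma)=(\sigma_0,\sigma),\qquad
r(v,\sigma)=
\begin{cases}
\max A_{\le\sigma_0}&\text{if }A_{\le\sigma_0}\ne\emptyset,\\
(\sigma_0,\sigma)&\text{otherwise.}
\end{cases}
\]
Then $r$ is a retraction onto $A\cup S_m$, and $t$ fixes this subposet. The
pairs $\id\le t$ and $r\le t$ are admissible, because all three maps agree on
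$A$ and $t$ is constant on the elements above any given element of $V_m$. By
Corollary~\ref{cor:contract}, $C[S_m]\to C[B_m,A]$ is a weak equivalence.

Both steps apply equally to $C'$ in $\cM'$, with the same posets $B_m$ and sets
$S_m$, and all the maps commute with those induced by $C\to C'$. So each
$C[B_m,A]\to C'[B_m,A]$ is a weak equivalence. The theorem now follows from
\eqref{eq:resolution}.
\end{proof}

\begin{cor}\label{cor:posets}
If $B\to B'$ is a weak equivalence of finite posets, then $FNB\to FNB'$ is a
weak equivalence in $\cM$.
\end{cor}
\begin{proof}
The initial object of $\cM$ maps by a weak equivalence to that of $\cM_1$. For
$\SMB$ this follows from Theorem~\ref{thm:coherence} and \eqref{eq:CS}, and in
the other cases the two initial objects coincide. Theorem~\ref{thm:gluing},
with $A$ empty, gives a natural weak equivalence $FNB\to\tau FNB$. The target
is $B$ or $\bP(B)$. Since
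$N\bP(B)=\coprod_kNE\Sigma_k\times_{\Sigma_k}(NB)^k$, it preserves weak
equivalences in both cases.
\end{proof}

\subsection{Existence and comparison}\label{sec:existence}

For $n\Cat$ the next theorem is contained in \cite{Tho80,AM14,OAI26}. We
include that case because it needs no additional argument.

\begin{thm}\label{thm:thomason}
The functor $\Ex^2N\colon\cM\to\sSet$ creates a proper combinatorial model
structure on $\cM$, which we call the \emph{Thomason model structure}. The
inclusion $\cM_1\hookrightarrow\cM$ is a right Quillen equivalence. So are the
inclusions $\Perm_m\hookrightarrow\Perm_n$ and
$\Perm_2\hookrightarrow\PGM\hookrightarrow\SMB$.
\end{thm}
\begin{proof}
We apply Lemma~\ref{lem:create} with $\Phi=F\Sd^2$. The images of the boundary
inclusions are flat, by Theorem~\ref{thm:gluing} with $\cM'=\cM$. A twice
subdivided horn inclusion is the nerve of a weak equivalence of finite posets,
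so its image under $F$ is a weak equivalence by Corollary~\ref{cor:posets}.
This gives the model structure.

All the inclusions commute with $N$. They are therefore right Quillen, and they
preserve and reflect weak equivalences. For $\cM_1\hookrightarrow\cM$ it
remains to show that the unit $C\to\tau C$ is a weak equivalence when $C$ is
cofibrant. We saw this for the initial object in the proof of
Corollary~\ref{cor:posets}. Since $\tau(C[B,A])=(\tau C)[B,A]$,
Theorem~\ref{thm:gluing} with $\cM'=\cM_1$ shows that the property is preserved
by attaching a cell. It is also preserved by filtered colimits and retracts, so
it holds for all cofibrant objects. The other inclusions are Quillen
equivalences by 2-out-of-3.
\end{proof}

Since $\Ex^2N\colon\Cat\to\sSet$ is a right Quillen equivalence
\cite{Tho80,FL81}, the same is true of $\Ex^2N\colon n\Cat\to\sSet$.

\section{$K$-theory as a right Quillen functor}\label{sec:K}

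We put three model structures on $\Gamma$-$n$-categories in
Section~\ref{sec:gamma}, and define $K$ in Section~\ref{sec:Kdef}. In
Section~\ref{sec:segal} we add cofibrations to $\Perm_n$ so that $K$ becomes a
right Quillen functor.

\subsection{$\Gamma$-$n$-categories}\label{sec:gamma}

Let $\mathcal F$ be the category of pointed sets $k_+=\{0,\dots,k\}$. A
\emph{$\Gamma$-$n$-category} is a functor $X\colon\mathcal F\to n\Cat$ with
$X(0_+)=*$. It is \emph{special} if the Segal maps $X(k_+)\to X(1_+)^k$ are
weak equivalences, and \emph{very special} if in addition the monoid
$\pi_0NX(1_+)$ is a group. A map is a \emph{stable equivalence} if its nerve is
a stable equivalence of $\Gamma$-spaces.

For $k\ge1$, evaluation at $k_+$ has a left adjoint $G_k$. The $n$-category
$(G_kY)(j_+)$ is the disjoint union of a point and one copy of $Y$ for each
nonzero map $k_+\to j_+$. Pushouts and filtered colimits in $\Ga n\Cat$ are
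computed levelwise. Lemma~\ref{lem:create} therefore applies to
$\Ga n\Cat\to\prod_{k\ge1}n\Cat$. It gives the \emph{projective} model
structure, with levelwise weak equivalences and fibrations.

The functors $c_n\Sd^2$ and $\Ex^2N$ preserve terminal objects. Applied
levelwise, they give a Quillen equivalence with the projective model structure
on $\Ga\sSet$: the right adjoint creates the model structure, and the unit is a
levelwise weak equivalence.

Localizing $\Ga\sSet$ at the maps which represent the Segal maps gives the
\emph{special} model structure. Its fibrant objects are the levelwise fibrant
special $\Gamma$-spaces. Localizing further at the map which represents the
shear map leaves the very special ones. The result is the \emph{stable} Q-model
structure, whose weak equivalences are the stable equivalences
\cite[Theorem 1.5]{Sch99}, and which models connective spectra \cite{BF78}. By
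Lemma~\ref{lem:loc}(2) there are corresponding special and stable model
structures on $\Ga n\Cat$, and $\Ex^2N$ is a right Quillen equivalence for
both.

\subsection{$K$-theory for permutative $n$-categories}\label{sec:Kdef}

The following is the construction of \cite[\S3]{Man10} when $n=1$, and that of
\cite[\S6.3]{GJO17} when $n=2$.

\begin{construction}
Let $C$ be a permutative $n$-category. An object $x$ of $KC(k_+)$ consists of
objects $x_s$ for $s\subset\{1,\dots,k\}$, and 1-cells
$c_{s,t}\colon x_{s\cup t}\to x_s\oplus x_t$ for disjoint $s$ and $t$. We
require $x_\emptyset=e$, $c_{\emptyset,s}=\id=c_{s,\emptyset}$, and
\[
(\id\oplus c_{t,u})c_{s,t\cup u}=(c_{s,t}\oplus\id)c_{s\cup t,u},\qquad
\beta c_{s,t}=c_{t,s}.
\]
The hom object from $x$ to $x'$ is the subobject of $\prod_sC(x_s,x'_s)$
consisting of those cells $(f_s)$ for which $f_\emptyset$ is an iterated
identity of $e$ and
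\begin{equation}\label{eq:Kcell}
c'_{s,t}\circ f_{s\cup t}=(f_s\oplus f_t)\circ c_{s,t}.
\end{equation}
Maps in $\mathcal F$ act by taking preimages of subsets. This defines
$K\colon\Perm_n\to\Ga n\Cat$, and $KC(1_+)\cong C$.
\end{construction}

The Segal map $\rho\colon KC(k_+)\to C^k$ is evaluation at the singletons. It
has a section $\sigma$, natural in $C$, with
$\sigma(y)_s=\bigoplus_{i\in s}y_i$ and with shuffles as the 1-cells $c_{s,t}$.

\begin{lem}\label{lem:adjoint}
For all objects $x$ and $y$, the map
$\rho\colon KC(k_+)(x,\sigma y)\to C^k(\rho x,y)$ is an isomorphism.
Consequently $KC$ is special, with underlying $H$-space $(|NC|,\oplus)$.
\end{lem}
\begin{proof}
Let $c_s\colon x_s\to\bigoplus_{i\in s}x_i$ be the iterate of the 1-cells
$c_{s,t}$. For a cell with target $\sigma y$, equation \eqref{eq:Kcell} forces
$f_s=(\bigoplus_{i\in s}f_i)\circ c_s$. Conversely this formula satisfies
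\eqref{eq:Kcell}, by the axioms for $x$ and the naturality of $\beta$. So
$\sigma$ is a strict right adjoint of $\rho$, and $N\sigma$ is homotopy inverse
to $N\rho$. The composite of $\sigma\colon C^2\to KC(2_+)$ with the fold map is
$\oplus$.
\end{proof}

It follows that $f$ is a weak equivalence if and only if $Kf$ is a levelwise
weak equivalence. Likewise, $f$ is a stable equivalence if and only if $Kf$ is.

\subsection{The Segal model structure}\label{sec:segal}

The functor $K$ preserves limits and filtered colimits, so it has a left
adjoint $L$. Put $L_k=LG_k$. This is left adjoint to $C\mapsto KC(k_+)$, and
$L_1c_n=F$. The Segal map $\rho$ corresponds to a natural map
$L_1(Y^{\amalg k})\to L_kY$.

\begin{lem}\label{lem:corner}
Let $A\subset B$ be a sieve of posets, and put $X=c_nNA$ and $Y=c_nNB$. Every
cobase change of the map
\[
R=L_kX\amalg_{L_1(X^{\amalg k})}L_1(Y^{\amalg k})\longrightarrow L_kY
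\]
is a weak equivalence in $\Perm_n$.
\end{lem}
\begin{proof}
The inclusion $A\subset B$ is a discrete fibration, so $X=Y\times_BA$ by
Proposition~\ref{prop:pullback}. Thus $X$ is a full sub-$n$-category of $Y$,
and it contains every cell whose 0-target it contains.

A map $R\to C$ consists of $x\colon X\to KC(k_+)$ and $y\colon Y\to C^k$ with
$\rho x=y|_X$. Let $j\colon C\to Z$ be the cobase change, and let
$\bar x\colon Y\to KZ(k_+)$ be the canonical map. Extend $x$ to
$x'\colon Y\to KC(k_+)$ as follows. For an object $v$ outside $X$, put
$x'(v)=\sigma y(v)$. For a cell $\xi$ with such a 0-target, let $x'(\xi)$ be
the unique lift of $y(\xi)$ given by Lemma~\ref{lem:adjoint}. By uniqueness,
$x'$ is an $n$-functor. Since $\rho x'=y$, it defines a retraction
$r\colon Z\to C$ of $j$.

Define a strict transformation $\theta\colon\bar x\to Kj\circ x'$. Its
component at an object of $X$ is the identity. Its component at any other
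object is the unique 1-cell which $\rho$ sends to the identity. Naturality is
clear for cells of $X$. For the other cells it can be checked after applying
$\rho$, by Lemma~\ref{lem:adjoint}, and there it is clear.

Let $Z^{[1]}$ be the cartesian internal hom, with its pointwise permutative
structure. We regard $\theta$ as a map
$Y\to KZ(k_+)^{[1]}\cong K(Z^{[1]})(k_+)$. Both $\theta|_X$ and $\rho\theta$
are identities, so the adjoint map $L_kY\to Z^{[1]}$ agrees on $R$ with the
constant map $C\to Z^{[1]}$. We obtain a map $Z\to Z^{[1]}$, which is a strict
transformation $\id\to jr$. Hence $Nj$ is a homotopy equivalence.
\end{proof}

\begin{thm}\label{thm:segal}
The functor $K$ creates a proper combinatorial model structure on $\Perm_n$
from the projective model structure on $\Ga n\Cat$. We call it the \emph{Segal
model structure}. It has the same weak equivalences as the Thomason model
structure, and the identity is a right Quillen equivalence from the Segal
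structure to the Thomason structure.
\end{thm}
\begin{proof}
We check the hypotheses of Lemma~\ref{lem:create}. The functor $L$ takes a
generating cofibration to a map $L_kX\to L_kY$, where $X\to Y$ comes from a
Dwyer inclusion $A\subset B$ as in Lemma~\ref{lem:corner}. Factor this map as
$L_kX\to R\to L_kY$. The first factor is a cobase change of
$FN(A^{\amalg k})\to FN(B^{\amalg k})$, so it is flat by
Theorem~\ref{thm:gluing}. The second is flat by Lemma~\ref{lem:corner}.

The functor $L$ takes a generating trivial cofibration to the image under
$L_kc_nN$ of a weak equivalence of finite posets. Lemma~\ref{lem:corner}, with
$A$ empty, gives a natural weak equivalence $FN(B^{\amalg k})\to L_kc_nNB$. So
this image is a weak equivalence by Corollary~\ref{cor:posets}.

The weak equivalences were identified after Lemma~\ref{lem:adjoint}. Every
Segal fibration is a Thomason fibration, because $KC(1_+)\cong C$. This proves
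the last claim.
\end{proof}

\section{Quillen equivalences}\label{sec:equiv}

We can now prove the theorems of the introduction. The remaining ingredient is
Mandell's theorem in dimension one.

\begin{thm}[{\cite[Theorem 1.4]{Man10}}]\label{thm:mandell}
The functor $NK$ induces an equivalence from the localization of $\Perm_1$ at
the weak equivalences to the localization of the category of special
$\Gamma$-spaces at the levelwise weak equivalences.
\end{thm}

\subsection{Before group completion}

\begin{thm}\label{thm:K-special}
For $1\le n\le\omega$, the functor $K\colon\Perm_n\to\Ga n\Cat$ is a right
Quillen equivalence from the Segal model structure to the special model
structure.
\end{thm}
\begin{proof}
The functor $K$ is right Quillen for the projective structure, and its values
are special. By Lemma~\ref{lem:loc}(1) it is right Quillen for the special
structure. Identify the homotopy category of the latter with that of special
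$\Gamma$-spaces. Since $K$ preserves all weak equivalences, its derived functor
is then induced by $NK$.

The inclusion $\Perm_1\hookrightarrow\Perm_n$ commutes with $NK$, and it
induces an equivalence of homotopy categories by Theorem~\ref{thm:thomason}.
The derived functor of $K$ is therefore an equivalence by
Theorem~\ref{thm:mandell}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
The model structures exist and are Quillen equivalent to one another by
Theorem~\ref{thm:thomason}. Theorems~\ref{thm:segal} and~\ref{thm:K-special},
with Section~\ref{sec:gamma}, connect them to special $\Gamma$-spaces.
\end{proof}

\subsection{The stable model structures}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The stable model structure on $\Ga n\Cat$, and its Quillen equivalence with
$\Ga\sSet$, were constructed in Section~\ref{sec:gamma}. It is a localization
of the special structure. By Theorem~\ref{thm:K-special} and
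Lemma~\ref{lem:loc}(2), there is a corresponding localization of the Segal
structure on $\Perm_n$, for which $K$ is a right Quillen equivalence. Its weak
equivalences are the maps $f$ such that $Kf$ is a stable equivalence, and these
are the stable equivalences. Localization does not change the trivial
fibrations, so $K$ still reflects them. By Lemma~\ref{lem:fib}, $K$ reflects
fibrations.

For the inclusions, begin with the Segal structures on the categories $\Perm_n$
and the Thomason structures on $\PGM$ and $\SMB$. Each inclusion
$\cM'\hookrightarrow\cM$ in the statement is right Quillen. For
$\Perm_m\hookrightarrow\Perm_n$ this holds because the inclusion commutes with
$\Ex^2NK$, and for the others it follows from Theorems~\ref{thm:thomason}
and~\ref{thm:segal}. Each inclusion preserves weak equivalences and, by
Theorem~\ref{thm:thomason}, induces an equivalence of homotopy categories. So
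each is a Quillen equivalence.

Suppose that $\cM'$ has a localization whose weak equivalences are the stable
equivalences, and give $\cM$ the corresponding localization. By taking a
cofibrant replacement and applying the left adjoint, we connect any map of
$\cM$ to a map of $\cM'$ through weak equivalences of arrows. The local
equivalences and the stable equivalences of $\cM$ are both invariant under weak
equivalences of arrows, and they agree on $\cM'$. Hence they coincide.

Applying this first to $\Perm_2\hookrightarrow\PGM$ and then to
$\PGM\hookrightarrow\SMB$ gives the remaining two model structures and Quillen
equivalences. Applying it to $\Perm_m\hookrightarrow\Perm_n$ gives a model
structure with the same cofibrations and weak equivalences as the one already
constructed on $\Perm_n$. So that inclusion is a right Quillen equivalence as
well.
\end{proof}

\begin{cor}
Give $\SMB$, $\PGM$ or $\Perm_n$ the model structure of
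Theorem~\ref{thm:main}.
\begin{enumerate}
\item An object $D$ is fibrant if and only if it is fibrant before localization
and $\pi_0ND$ is a group.
\item If $C$ is cofibrant and $D$ is fibrant, then homotopy classes of strict
functors $C\to D$ correspond bijectively to maps between the associated spectra
in the stable homotopy category.
\item If $C$ is cofibrant, then the universal strict functor $C\to\tau C$ to a
permutative category is a weak equivalence on nerves.
\end{enumerate}
\end{cor}
\begin{proof}
The condition on $\pi_0$ is invariant under weak equivalence, and for
$D\in\Perm_n$ it says that $KD$ is very special. So (1) follows from
Lemma~\ref{lem:loc}(2). Part (2) is the usual description of maps in the
homotopy category of a model category. Part (3) holds because, before
localization, the inclusion of $\Perm_1$ is a right Quillen equivalence which
preserves all weak equivalences.
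\end{proof}

\end{document}
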